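\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Alt}{\mathop{\rm Alt}\nolimits}
\newcommand{\autfun}{{\bf Aut}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\title{Deformations of Lie algebras defined by \'etale descent}
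\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the deformations of twisted forms of simple Lie
algebras over rings, regarded as infinite dimensional algebras over a base
field of characteristic $0$. Over a reduced ring of finite type every formal
deformation is again a twisted form. In particular, all multiloop algebras
are formally rigid. So are their universal central extensions, with the
single exception of type $A$ in nullity $2$. Apart from types $A_1$ and
$A_2$, we also describe the formal deformations of all of their perfect
central extensions.
\end{abstract}

\section{Introduction}

A finite dimensional simple Lie algebra $\fg$ over a field $k$ of
characteristic $0$ has no outer derivations and no deformations. Both facts
follow from the invertibility of the Casimir operator. This argument survives
for a twisted form $\cL$ of $\fg\otimes_k R$, where $R$ is a commutative
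ring, provided that everything in sight is $R$-linear. In infinite
dimensional Lie theory, however, $\cL$ is regarded as an algebra over $k$,
and neither its derivations nor its deformations have any reason to respect
the action of $R$.

The first examples are the loop algebras, for which $R=k[t^{\pm1}]$. Their
universal central extensions are the derived affine Kac-Moody algebras.
Laurent polynomials in several variables lead in the same way to extended
affine Lie algebras (EALAs) \cite{N}. If $k$ is algebraically closed, the
core of an EALA is a perfect central extension of a multiloop algebra, hence
of a twisted form, with one family of exceptions \cite{ABFP}. The exceptions
are built from $\fsl_n$ over quantum tori \cite{BGK}, and they depend on
continuous parameters. One would like to know whether the other cores can
move as well, if no grading, root system or invariant form is required to
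follow the motion.

In \cite{P} Pianzola computed the derivations of a large class of twisted
forms, that is, the group $H^1(\cL,\cL)$, by means of \'etale descent (see
also \cite{NP} and \cite{KP}). Deformations are governed by $H^2$, and here
the earlier work is of two kinds. For the split algebras $\fg\otimes_kR$ the
group $H^2(\cL,\cL)$ was found by Cathelineau \cite{C} (see also \cite{Z}).
For Lie algebras of $C^\infty$ sections, with local cochains, it was found by
Lecomte and Roger \cite{LR}, who showed that the classes present in type $A$
are obstructed and deduced formal rigidity. Neither approach applies as it
stands to a general twisted form. Such an algebra need not contain a copy of
$\fg$, and an arbitrary $k$-bilinear cochain cannot be localized. The main
technical step of this paper (Lemma \ref{local}) shows that the cochains of
deformation theory do extend along a trivializing \'etale base change, after
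correction by a coboundary.

We first use this to compute $H^2(\cL,\cL\otimes_RN)$ for every finitely
generated $k$-algebra $R$, smooth or not, every form $\cL$ and every
$R$-module $N$ (Theorem \ref{H2}). We deduce that if $R$ is reduced, then the
formal deformations of the $k$-Lie algebra $\cL$ are exactly those of the
ring $R$ (Theorem \ref{def}). We then turn to central extensions, with $R$
smooth. Outside of type $A$, a perfect central extension of $\cL$ can be
deformed only by moving its centre. In type $A_\ell$ with $\ell\ge3$, all of
its deformations come from quantizations of an Azumaya algebra with
involution (Theorem \ref{cores}). Finally, we compute $H^2(\hL,\hL)$ for the
universal central extension $\hL$. This group vanishes unless $\fg$ is of
type $A$ and $R$ has dimension $2$ (Theorem \ref{uce}). No assumption is made
on the descent data in any of these results.

\section{Twisted forms and their derivations}\label{sforms}

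We fix a field $k$ of characteristic $0$ and a split simple finite
dimensional Lie algebra $\fg$ over $k$. By $R$ we denote a finitely generated
commutative unital $k$-algebra, and we write $\Omega=\Omega_{R/k}$ and
$\Omega^i=\Lambda^i_R\Omega$. A {\it twisted form} of $\fg$ over a
commutative $k$-algebra is a Lie algebra over that ring which becomes
isomorphic to $\fg\otimes_kR'$ over some faithfully flat \'etale extension
$R'$. Since $\autfun(\fg)$ is smooth, twisted forms and their isomorphisms
lift along surjections of rings with nilpotent kernel.\footnote{The
obstructions lie in the higher \'etale cohomology of quasi-coherent sheaves
on an affine scheme.}

Let $\cL$ be a twisted form of $\fg$ over $R$. It is a finitely generated
projective $R$-module, its Killing form $\kappa$ is nonsingular, and its
Casimir element acts on it as the identity. For an $R$-module $N$ we set
$\cL_N=\cL\otimes_RN$. Cochains are alternating and, unless otherwise stated,
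only $k$-multilinear. The coboundary is denoted by $\delta$, so that
\begin{align*}
\delta\eta(x,y)&=x\cdot\eta(y)-y\cdot\eta(x)-\eta([x,y]),\\
\delta\psi(x,y,w)&=\cyc\big(x\cdot\psi(y,w)-\psi([x,y],w)\big).
\end{align*}

\begin{lemma}\label{casimir}
{\rm (1)} $\cL\cdot\cL_N=\cL_N$, and $\cL_N$ has no nonzero invariants.

{\rm (2)} An $R$-multilinear cocycle with values in $\cL_N$ is the coboundary
of an $R$-multilinear cochain. The homology complex
$\Lambda^3_R\cL\to\Lambda^2_R\cL\to\cL\to0$ is split exact.

{\rm (3)} Every $k$-linear $\cL$-module map $\cL_{N_1}\to\cL_N$ is of the
form $1\otimes h$ with $h\in\Hom_R(N_1,N)$. In particular, the centroid of
$\cL$ is $R$.
\end{lemma}

\begin{proof}
The Casimir element gives (1) and the first assertion of (2). The second
follows from Whitehead's lemmas by faithfully flat descent, since all terms
are projective. A map $f$ as in (3) satisfies
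$f(a(x\cdot m))=(ax)\cdot f(m)=af(x\cdot m)$ for $a\in R$, so it is
$R$-linear by (1). Let $h$ be its partial trace divided by $\dim\fg$. Then
$f=1\otimes h$, as one checks by Schur's lemma after trivializing $\cL$.
\end{proof}

The next two lemmas are known in various degrees of generality. See
\cite{P}, \cite{NP} and \cite{KP} for the first, and \cite{K}, \cite{S} and
\cite{JW} for the second. We include the short proofs in the form that we
need.

\begin{lemma}\label{H1}
A derivation $D:\cL\to\cL_N$ satisfies $D(ax)=aD(x)+x\otimes\bar D(a)$ for a
unique $\bar D\in\Der_k(R,N)$, which we call its symbol. The symbol induces
an isomorphism $H^1(\cL,\cL_N)\simeq\Der_k(R,N)$.
\end{lemma}

\begin{proof}
The map $x\mapsto D(ax)-aD(x)$ is $\cL$-equivariant, so Lemma
\ref{casimir}(3) produces $\bar D$. If $\bar D=0$, then $D$ is $R$-linear,
hence inner. For surjectivity, choose a connection
$\nabla_0:\cL\to\cL_\Omega$ on the projective module $\cL$. The cocycle
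$\delta\nabla_0$ is $R$-bilinear. By Lemma \ref{casimir}(2) we can correct
$\nabla_0$ by an $R$-linear map to get a derivation whose symbol is the
universal derivation $d$.
\end{proof}

We fix such a derivation $\nabla:\cL\to\cL_\Omega$, and write $\nabla_v$ for
its contraction with a vector field $v$. Since $[\nabla,\ad x]=\ad\nabla x$,
we have $d\kappa(x,y)=\kappa(\nabla x,y)+\kappa(x,\nabla y)$. It follows that
$$
\omega(x,y)=\kappa(\nabla x,y)\in Z:=\Omega/dR
$$
is a $2$-cocycle. Let $\hL=\cL\oplus Z$ be the corresponding central
extension. A different choice of $\nabla$ changes $\omega$ by a coboundary.

\begin{lemma}\label{kassel}
$\hL$ is the universal central extension of $\cL$. In particular,
$H^2(\hL,V)=0$ for every trivial module $V$.
\end{lemma}

\begin{proof}
The Killing form identifies $\Hom_k(\cL,k)$ with $\cL_N$ for
$N=\Hom_k(R,k)$. A $k$-valued $2$-cocycle $c$ is thus a derivation
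$\cL\to\cL_N$. By Lemma \ref{H1}, it differs by a coboundary from
$\lambda\big(\kappa(\nabla x,y)\big)$ for a unique
$\lambda\in\Hom_R(\Omega,N)=\Hom_k(\Omega,k)$. Skew-symmetry says that
$\lambda(dR)=0$. Hence $\omega$ induces an isomorphism $H_2(\cL)\simeq Z$.
\end{proof}

Let $Q$ be the module of $\cL$-coinvariants of $S^3_R\cL$, and let
$q(x,y,w)\in Q$ be the class of $xyw$. The module $Q$ is invertible if $\fg$
is of type $A_\ell$ with $\ell\ge2$, and is zero otherwise. Define
$x\circ y\in\cL_Q$ by $\kappa(x\circ y,w)=q(x,y,w)$. For
$\fsl_n\otimes_kR$ with $n\ge3$ we identify $Q$ with $R$ in such a way that
$$
x\circ y=xy+yx-\tfrac2n\tr(xy).
$$
To each $\pi\in\Hom_R(\Omega^2\otimes_RQ,N)$ we attach the cochain
$$
\varphi_\pi(x,y)=\pi(\nabla x\circ\nabla y)\in\cL_N.
$$
Here and below differential forms are multiplied by the exterior product.
Being a cup product of $\nabla$ with itself, $\varphi_\pi$ is a cocycle whose
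class does not depend on $\nabla$.

One can recover $\pi$ from this class. For a $2$-cocycle $\varphi$, and for
$u\in\cL$ and $a,b\in R$, the element $\kappa\big(\varphi(au,bu),u\big)$ of
$N$ depends only on the class of $\varphi$, because $[au,bu]=0$ and $u$ is
orthogonal to $u\cdot\cL_N$. The same is then true of
$$
\sigma_\varphi(a,b,u)=\kappa\big(\varphi(au,bu)-a\varphi(u,bu)
-b\varphi(au,u),u\big).
$$
Expanding $\nabla(au)=u\otimes da+a\nabla u$ we find
\begin{equation}\label{sigma}
\sigma_{\varphi_\pi}(a,b,u)=\pi\big(da\wedge db\otimes q(u,u,u)\big).
\end{equation}
This determines $\pi$, since cubes generate $Q$.

\section{Cochains and \'etale extensions}\label{slocal}

In this section $R\to R'$ is \'etale and $R'$ is smooth over $k$. We do not
assume that $R$ is smooth, nor that $R\to R'$ is faithfully flat. Put
$$
\cL'=\cL\otimes_RR',\quad S=R'\otimes_kR,\quad J=\ker(S\to R'),\quad
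\fL=R'\otimes_k\cL.
$$
Then $\fL$ is a twisted form over the noetherian ring $S$, and
$\fL/J\fL=\cL'$. Let $N$ be an $R'$-module. The cochains of $\cL$ with values
in $\cL_N$ are the same as the $R'$-multilinear cochains of $\fL$, and $J\fL$
acts trivially on $\cL_N$. We call a cochain {\it differential} if, for some
$m$, it vanishes as soon as one of its arguments lies in $J^m\fL$.

Because $R\to R'$ is \'etale, $\fL/J^m\fL$ is the module of principal parts
of order $m-1$ of $\cL'$. Because $R'$ is smooth, this is a projective
$R'$-module. Thus a differential cochain is the restriction to $\cL$ of a
unique polydifferential operator on $\cL'$, and an identity between such
operators holds on $\cL'$ if it holds on $\cL$.

\begin{lemma}\label{beta}
Let $I=J^m\fL$, and let $\psi$ be a $2$-cocycle of $I$ with values in a
trivial module. For $s\in S$ set $\beta_s(u,v)=\psi(su,v)-\psi(u,sv)$. Then
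$$
\beta_s([x,u],v)+\beta_s(u,[x,v])=0\quad\text{for all } x\in\fL
\text{ and } u,v\in J^{2m}\fL.
$$
\end{lemma}

\begin{proof}
The form $\beta=\beta_s$ is symmetric. Subtracting the cocycle identities for
$(su,v,w)$ and $(u,sv,w)$ gives $\beta([w,u],v)=-\beta(u,[w,v])$ for
$u,v,w\in I$. Hence for $t\in S$
$$
\beta(t[w,u],v)=-\beta(u,[tw,v])=-\beta(u,[w,tv])=\beta([w,u],tv).
$$
So scalars can be moved from one argument of $\beta$ to the other whenever
one of them lies in $[I,I]=J^{2m}\fL$. For $a\in J^m$, $u\in I$ and
$v\in J^{2m}\fL$ we now get
$$
\beta([x,au],v)=\beta([ax,u],v)=-\beta(u,a[x,v])=-\beta(au,[x,v]).
$$
The elements $au$ span $J^{2m}\fL$.
\end{proof}

Write $\partial$ for the boundary of the homology complex, with
$\partial(u\wedge v)=[u,v]$. For a $2$-cochain $\psi$ with values in $\cL_N$
we have
\begin{equation}\label{three}
\delta\psi(x\wedge\zeta)=x\cdot\psi(\zeta)-\psi(x\cdot\zeta)
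+\psi(x,\partial\zeta)
\end{equation}
for all $x\in\fL$ and $\zeta\in\Lambda^2_{R'}(J\fL)$.

\begin{lemma}\label{local}
Let $\psi$ be a $2$-cochain of $\cL$ with values in $\cL_N$. If $\delta\psi$
is differential, then $\psi+\delta\eta$ is differential for some $1$-cochain
$\eta$.
\end{lemma}

\begin{proof}
Choose $m\ge1$ such that $\delta\psi$ vanishes when one argument lies in
$I=J^m\fL$, and put $\fa=J^{2m}$. Lemma \ref{beta} applies to the restriction
of $\psi$ to $I$. For $u,v\in\fa\fL$ take $\zeta=su\wedge v-u\wedge sv$ in
(\ref{three}). Then $\partial\zeta=0$ and $\psi(x\cdot\zeta)=0$. Thus
$\beta_s(u,v)$ is an invariant of $\cL_N$, and is therefore zero. It follows
that $\psi$ factors through $F=\Lambda^2_S(\fa\fL)$. It vanishes on
$\partial\Lambda^3_S(\fa\fL)$.

The kernel of $F\to\Lambda^2_S\fL$ is annihilated by a power of $\fa$. By the
Artin-Rees lemma it meets $\fa^rF$ trivially for some $r\ge1$. We claim that
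$\psi(\zeta)=0$ for every $\zeta\in\Lambda^2_{R'}(\fa^{r+1}\fL)$ with
$\partial\zeta=0$. The image of $\zeta$ in $\Lambda^2_S\fL$ is a cycle lying
in $\fa^{2r+2}\Lambda^2_S\fL$. By Lemma \ref{casimir}(2) it is the boundary
of an element of $\fa^{2r+2}\Lambda^3_S\fL$, and this element comes from some
$\xi\in\fa^{2r-1}\Lambda^3_S(\fa\fL)$. The class of $\zeta-\partial\xi$ in
$F$ lies both in $\fa^rF$ and in the above kernel, so it is zero. This proves
the claim.

There is thus an $R'$-linear map $\eta:\fa^{2r+2}\fL\to\cL_N$ such that
$\psi=\eta\partial$ on $\Lambda^2_{R'}(\fa^{r+1}\fL)$. Since
$\fL/\fa^{2r+2}\fL$ is projective over $R'$, we can extend $\eta$ to $\fL$.
Equation (\ref{three}) now reads $\psi(x,v)=-\delta\eta(x,v)$ for all
$x\in\fL$ and $v\in\fa^{2r+2}\fL$.
\end{proof}

We need a version of this for $\hL$. Let $\psi$ be a $2$-cochain of $\hL$
with values in $\cL$, and assume that $\delta\psi$ is the pull-back of a
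cochain $\chi$ of $\cL$. For $z\in Z$ the map $\psi(z,\cdot)$ is then a
derivation $\hL\to\cL$. It vanishes on $Z$ by Lemma \ref{casimir}(1). Let
$\theta(z)$ be its symbol. The resulting map
\begin{equation}\label{theta}
\theta:Z\to\Der_k(R)
\end{equation}
does not change when a coboundary is added to $\psi$.

\begin{lemma}\label{localhat}
Assume that $\chi$ is differential. After adding to $\psi$ the coboundary of
an $\cL'$-valued cochain, $\psi$ extends to a cochain $\psi'$ of
$\widehat{\cL'}$ with values in $\cL'$ such that $\delta\psi'$ is the
extension of $\chi$.
\end{lemma}

\begin{proof}
By Lemma \ref{H1} we may assume that $\psi(z,x)=\nabla_{\theta(z)}x$. The
restriction $\psi_0$ of $\psi$ to $\cL\times\cL$, viewed as a cochain of
$\cL$, then satisfies
\begin{equation}\label{psi0}
\delta\psi_0(x,y,w)=\chi(x,y,w)+\cyc\nabla_{\theta(\omega(x,y))}w.
\end{equation}
Extend all maps $R'$-linearly, viewing $\theta$ as a map
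$R'\otimes_k\Omega\to\Der_k(R')$. The operator $\nabla_v:\fL\to\cL'$ kills
$J^2\fL$. So for large $m$ Lemma \ref{beta} applies to $\psi_0$ on $J^m\fL$.
Let $\zeta=su\wedge v-u\wedge sv$ with $u,v\in J^{2m}\fL$. Then
$\omega(\zeta)=\kappa(u,v)ds$, and (\ref{three}) gives
$$
\nabla_{\theta(\kappa(u,v)ds)}\,x=x\cdot\psi_0(\zeta)\quad\text{for all }x.
$$
The right side is an inner derivation, so $\theta(\kappa(u,v)ds)=0$. Hence
$\theta$ vanishes on $J^{4m}(R'\otimes_k\Omega)$. In other words $\theta$ is
a differential operator. It extends to $\Omega_{R'/k}$, and the extension
still kills exact forms. The right side of (\ref{psi0}) is now differential,
and by Lemma \ref{local} we may assume that $\psi_0$ is too. Then
(\ref{psi0}) holds on $\cL'$, and the extensions of $\psi_0$ and $\theta$
define $\psi'$.
\end{proof}

\section{Deformations of twisted forms}\label{sdef}

We begin with the split case. The calculation is of the kind made in
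\cite{C}, \cite{LR} and \cite{Z}, and in the coordinatization of root graded
algebras \cite{BM}. We write $xa$ for $x\otimes a$.

\begin{lemma}\label{split}
Let $\cL=\fg\otimes_kR$ and $\nabla=1\otimes d$. Every $2$-cocycle of $\hL$
with values in $\cL_N$ is cohomologous to one of the form
$$
\psi(xa,yb)=[x,y]\otimes f(a,b)+(x\circ y)\otimes p(a,b),\qquad
\psi(z,xa)=x\otimes\theta(z)(a).
$$
Here $f$ is symmetric, $p$ is a skew-symmetric biderivation (absent if
$Q=0$), and
\begin{equation}\label{jac}
\cyc\Big([[x,y],w]\otimes\big(cf(a,b)+f(ab,c)\big)
+\kappa(x,y)w\otimes\theta(b\,da)(c)\Big)=0.
\end{equation}
The same holds for cocycles of $\cL$, with $\theta=0$. If $R$ is smooth,
every $2$-cocycle of $\cL$ is cohomologous to some $\varphi_\pi$.
\end{lemma}

\begin{proof}
The cochain spaces are semisimple $\fg$-modules, and $\fg$ acts trivially on
cohomology. We may thus assume that $\psi$ is $\fg$-invariant. It then has
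the stated shape, since $\Hom_\fg(\fg\otimes\fg,\fg)$ is spanned by the
bracket and, for $\fsl_n$ with $n\ge3$, by $\circ$. In the latter case the
automorphism $x\mapsto-x^t$ changes the sign of $\circ$. The cocycle identity
therefore splits into (\ref{jac}) and
$$
\cyc\big([x\circ y,w]\otimes cp(a,b)+([x,y]\circ w)\otimes p(ab,c)\big)=0.
$$
Modulo scalar matrices, this is a combination of the six products of $x,y,w$,
with coefficients whose sum is zero. Substitute $E_{12}$, $E_{23}$ and a
diagonal matrix for $x,y,w$ in all possible orders. The $(1,3)$ entry shows
that the six coefficients are equal, hence zero. The coefficient of $xyw$ is
$$
cp(a,b)+p(ab,c)-ap(b,c)-p(a,bc).
$$
So $p$ is a skew-symmetric Hochschild cocycle, and therefore a biderivation.

The Jacobi identity is the only linear relation among the three double
brackets in (\ref{jac}). Thus if $\theta=0$, then $f$ is a symmetric
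Hochschild cocycle. For smooth $R$ it is of the form
$a\eta(b)-\eta(ab)+b\eta(a)$, and the term $[x,y]\otimes f(a,b)$ is the
coboundary of $1\otimes\eta$.
\end{proof}

We return to an arbitrary form $\cL$. Let $T^1(R,N)$ be the module of classes
of square zero extensions $0\to N\to\widetilde R\to R\to0$ of commutative
$k$-algebras. The lift of $\cL$ to a twisted form over $\widetilde R$ is an
extension of the $k$-Lie algebra $\cL$ by $\cL_N$. This defines a map
$j:T^1(R,N)\to H^2(\cL,\cL_N)$.

\begin{theorem}\label{H2}
Let $\cL$ be a twisted form of $\fg$ over a finitely generated $k$-algebra
$R$, and let $N$ be an $R$-module. Then
$(\xi,\pi)\mapsto j(\xi)+[\varphi_\pi]$ is an isomorphism
$$
T^1(R,N)\oplus\Hom_R(\Omega^2\otimes_RQ,N)\ \simeq\ H^2(\cL,\cL_N).
$$
\end{theorem}

\begin{proof}
The function $\sigma$ vanishes on the image of $j$, because $au$ and $bu$
have commuting lifts to a form over $\widetilde R$. So the class determines
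$\pi$, by (\ref{sigma}). The map $j$ is injective because $\widetilde R$ is
the centroid of the corresponding extension. It remains to prove
surjectivity.

Assume first that $R$ is smooth. Choose a faithfully flat \'etale $R\to R'$
which trivializes $\cL$, and let $N'=R'\otimes_RN$. By Lemma \ref{H1} the
functor $N\mapsto H^1(\cL,\cL_N)$ is exact. Hence
$H^2(\cL,\cL_N)\to H^2(\cL,\cL_{N'})$ is injective. By Lemmas \ref{local} and
\ref{split}, the image of a given class is represented by $\varphi_\pi$ for
some $\pi$ with values in $N'$. By (\ref{sigma}) these values lie in $N$, and
we are done.

In general, write $\cL$ as a direct summand of $R^m$. The decompositions of a
free module of rank $m$ into a twisted form of $\fg$ and a complement are
represented by the homogeneous space
$$
V={\bf GL}_m/\big(\autfun(\fg)\times{\bf GL}_{m-\dim\fg}\big).
$$
It is smooth, and it is affine because the subgroup is reductive. By
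adjoining variables to $k[V]$ we obtain a smooth $k$-algebra $P$, an ideal
$\fb$ with $P/\fb=R$, and a form $\cL_P$ over $P$ which lifts $\cL$.

Take a class in $H^2(\cL,\cL_N)$. Its pull-back to $\cL_P$ is represented by
some $\varphi_\pi$. By (\ref{sigma}), $\pi$ vanishes on $da\wedge db$ for
$a\in\fb$, so it comes from $R$. After subtracting $[\varphi_\pi]$ we may
assume that the pull-back is zero. If $\cE$ is the corresponding extension of
$\cL$, the projection $\cL_P\to\cL$ then lifts to a homomorphism
$\cL_P\to\cE$. This maps $\fb\cL_P$ into $\cL_N$ and kills
$[\fb\cL_P,\fb\cL_P]=\fb^2\cL_P$. By Lemma \ref{casimir}(3) it is given on
$\fb\cL_P$ by an $R$-linear map $h:\fb/\fb^2\to N$. Thus
$\cE\simeq\cL_P\otimes_P\widetilde R$, where $\widetilde R$ is the push-out
of $P/\fb^2$ along $h$. This proves surjectivity. Since every element of
$T^1(R,N)$ is such a push-out, it also shows that $j$ is linear.
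\end{proof}

Let $\Lambda$ be an Artinian local $k$-algebra with residue field $k$. A
{\it deformation} of a $k$-algebra over $\Lambda$ is a flat $\Lambda$-algebra
of the same kind (Lie, or commutative and associative) together with an
identification of its closed fibre. A {\it formal deformation} $\cL_\hbar$ of
$\cL$ is a $k[[\hbar]]$-bilinear Lie bracket
$\mu=[\ ,\ ]+\hbar\mu_1+\cdots$ on $\cL[[\hbar]]$. We say that $\cL_\hbar$ is
a twisted form if each $\cL_r=\cL_\hbar/\hbar^r\cL_\hbar$ is a twisted form
of $\fg$ over its centroid. An algebra is {\it formally rigid} if all of its
formal deformations are trivial.

\begin{theorem}\label{def}
Let $\cL$ be a twisted form of $\fg$ over a finitely generated $k$-algebra
$R$.

{\rm (1)} Assume that $\fg$ is not of type $A_\ell$ with $\ell\ge2$. Then
every deformation of the $k$-Lie algebra $\cL$, over $\Lambda$ or formal, is
a twisted form of $\fg$.

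{\rm (2)} Assume that $R$ is reduced. Then, whatever the type of $\fg$, every
formal deformation of $\cL$ is a twisted form of $\fg$.

In both cases, passage to the centroid is a bijection from the equivalence
classes of deformations of $\cL$ to those of $R$. In particular, $\cL$ is
formally rigid if $R$ is smooth.
\end{theorem}

\begin{proof}
Suppose that a deformation over $\Lambda$ is a twisted form over
$\widetilde R$. Then $\Lambda$ acts through the centroid $\widetilde R$. This
ring is flat over $\Lambda$ because the form is faithfully flat over
$\widetilde R$, and its closed fibre is the centroid $R$ of $\cL$. The
assertions about bijections thus follow from (1) and (2), since forms and
their isomorphisms lift.

(1) We use induction on the length of $\Lambda$. Dividing by an ideal of
length one presents our deformation as an extension, by the module $\cL$, of
a twisted form over a finitely generated ring. Since $Q=0$, Theorem \ref{H2}
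shows that this extension is a twisted form.

(2) We may assume that $\fg=\fsl_n$ with $n\ge3$. Since $R$ is reduced, there
is an injective \'etale map $R\to R'$ with $R'$ smooth and
$\cL'=\fg\otimes_kR'$.

We first construct a formal deformation $\mu'$ of $\cL'$ with differential
coefficients, together with a homomorphism $F:\cL_\hbar\to\cL'_\hbar$ which
lifts the inclusion. Suppose that this has been done modulo $\hbar^r$, and
write
$$
F\mu(x,y)-\mu'(Fx,Fy)\equiv\hbar^r\psi(x,y)\pmod{\hbar^{r+1}}.
$$
The Jacobi identity for $\mu$ gives
$\cyc\mu'(\mu'(Fx,Fy),Fw)\equiv\hbar^r\delta\psi(x,y,w)$. Thus $\delta\psi$
is the coefficient of $\hbar^r$ in the Jacobiator of $\mu'$, which is
differential. By Lemma \ref{local} some $\psi+\delta\eta$ is differential.
Add $\hbar^r(\psi+\delta\eta)$ to $\mu'$ and subtract $\hbar^r\eta$ from $F$.
Now $F$ preserves brackets modulo $\hbar^{r+1}$. The new coefficient of
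$\hbar^r$ in the Jacobiator of $\mu'$ is differential and vanishes on $\cL$,
so it is zero. This completes the construction.

Next we determine $\cL'_\hbar$. If $\mu'_1,\dots,\mu'_{r-1}$ are
$\fg$-invariant, then so is $\delta\mu'_r$. The noninvariant isotypic
components of $\mu'_r$ are then cocycles, hence coboundaries. Up to
equivalence we may therefore assume that
$$
\mu'(xa,yb)=[x,y]\otimes m(a,b)+(x\circ y)\otimes p(a,b).
$$
Put $P_c=p(p(a,b),c)$, and define $P_a$ and $P_b$ by cyclic permutation. Take
$x=y=E_{11}-E_{22}$ and $w=E_{11}+E_{22}-2E_{33}$. The $(1,1)$ entry of the
Jacobi identity for $xa,yb,wc$ reads
$$
(n-4)P_c+(n-2)(P_a+P_b)=0.
$$
Since $3n\ne8$, this and its cyclic permutations force $P_c=0$. If $p\ne0$,
its leading coefficient $p_0$ is a biderivation, as in Lemma \ref{split}, and
$p_0(p_0(a,b),c)=0$. Replacing $b$ by $b^2$ and $c$ by $a$ we get
$p_0(a,b)^2=0$. This is impossible because $R'$ is reduced. So $p=0$, and the
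Jacobi identity says that $m$ is associative. Thus
$\cL'_r=\fg\otimes_kR'_r$ for a commutative deformation $R'_r$ of $R'$.

Finally, assume by induction that $\cL_r$ is a twisted form over $R_r$. The
image of $F:\cL_r\to\fg\otimes_kR'_r$ spans the target over $R'_r$. For
$a\in R_r$ we have $[F(ax),Fy]=[Fx,F(ay)]$. As the target is centreless,
$Fx\mapsto F(ax)$ extends to a well defined $R'_r$-linear map, and this map
lies in the centroid. Hence $F(au)$ and $F(bu)$ are scalar multiples of
$F(u)$, so they have commuting lifts to $\fg\otimes_kR'_{r+1}$. Let $\varphi$
be a cocycle of the extension $\cL_{r+1}$ of $\cL_r$ by $\cL$. It follows
that $\varphi(au,bu)\in u\cdot\cL'$. Since $R\to R'$ is injective, we get
$\sigma_\varphi=0$. By Theorem \ref{H2}, $\cL_{r+1}$ is a twisted form.
\end{proof}

\begin{remark}
The assumption in (2) cannot be dropped. Let $R=k[s,t,u]/(s,t,u)^2$, and let
$\pi$ be the biderivation with $\pi(s,t)=u$ and $\pi(u,\cdot)=0$. For $n\ge3$
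the bracket $[\ ,\ ]+\hbar\varphi_\pi$ is a formal deformation of
$\fsl_n\otimes_kR$, and it is not a twisted form.
\end{remark}

\section{Deformations of central extensions}\label{scentral}

In this section $R$ is smooth, and $R\to R'$ is a faithfully flat \'etale
extension which trivializes $\cL$. Let $\cE=\hL/Z_0$, where $Z_0\subset Z$,
be a perfect central extension of $\cL$. The truncations of a formal
deformation of $\cE$ are again perfect. We will use several times that a
perfect Lie algebra acts trivially on any module which has a finite
filtration with trivial quotients.

Let $\psi$, $\chi$ and $\theta$ be as in Lemma \ref{localhat}, and extend
them to $R'$. Let $x,y,w,u$ lie in a split Cartan subalgebra of $\fg$, and
let $a,b,c\in R'$. In $\widehat{\cL'}$ we have $[xa,yb]=\kappa(x,y)b\,da$.
Pairing the identity $\delta\psi=\chi$ with $u$ removes all the terms of the
form $x\cdot m$, and leaves
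\begin{equation}\label{test}
\kappa\big(\chi(xa,yb,wc),u\big)
=-\cyc\kappa(x,y)\kappa(w,u)\,\theta(b\,da)(c).
\end{equation}

\begin{lemma}\label{rank2}
Assume that $\fg$ has rank at least $2$. Then $\theta=0$ for every
$2$-cocycle of $\hL$ with values in $\cL$, and the map
$H^2(\cL,\cL)\to H^2(\cE,\cL)$ is bijective.
\end{lemma}

\begin{proof}
In (\ref{test}) take $\chi=0$, $x=y$ and $w=u$, with $x$ and $w$ orthogonal
and nonisotropic. This gives $\theta=0$. So for a cocycle $\psi$ of $\cE$ and
a central element $z$, the derivation $\psi(z,\cdot)$ is inner. After
subtracting a coboundary it is zero for all $z$, and $\psi$ comes from $\cL$.
Injectivity follows from the inflation-restriction sequence and Lemma
\ref{casimir}(1).
\end{proof}

To deal with type $A_\ell$ we use the classical description of its forms.
There is an Azumaya algebra $A$ of degree $\ell+1$ over its centre $C$, with
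an $R$-linear involution $\tau$, such that
$$
\cL=\{a\in[A,A]:\tau a=-a\}.
$$
If $\ell\ge2$, then $C$ is quadratic \'etale over $R$ and $\tau$ is unitary.
The Jordan product then identifies $Q$, and also its dual, with the module
$C^-$ of skew elements of $C$. If $\ell=1$, then $C=R$ and $\tau$ is the
canonical involution. Since $A$ is separable over $R$, the proof of Lemma
\ref{H1} yields a derivation $\nabla:A\to A\otimes_R\Omega$ which extends
$d$. By averaging we may assume that it commutes with $\tau$, and we use its
restriction to $\cL$ as our $\nabla$. The Hochschild cohomology of the
$k$-algebra $A$ is
\begin{equation}\label{HH}
HH^i(A,A)\simeq\Hom_R(\Omega^i,C),
\end{equation}
where $\gamma$ corresponds to the cocycle
$\gamma(\nabla a_1\cdots\nabla a_i)$.\footnote{The bimodule $A$ is a direct
summand of $A\otimes_CA$. So restriction embeds $HH^i(A,A)$ in the
$A$-central part of $HH^i(C,A)=\Hom_R(\Omega^i,A)$, and the indicated
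cocycles fill up this part. Compare \cite{CW}.}

For $\ell\ge2$, a {\it quantization} $A_\hbar$ of $(A,\tau)$ is an
associative formal deformation $*$ of $A$ for which the $k[[\hbar]]$-linear
extension of $\tau$ is an involution. We denote by $K_r$ the Lie algebra of
skew elements of $A_\hbar/\hbar^rA_\hbar$.

\begin{theorem}\label{cores}
Let $\cL$ be a twisted form of $\fg$ over a smooth $k$-algebra $R$, and let
$\cE_\hbar$ be a formal deformation of a perfect central extension $\cE$ of
$\cL$.

{\rm (1)} If $\fg$ is not of type $A$, then $\cE_\hbar$ is the quotient of
the constant algebra $\hL[[\hbar]]$ by a submodule of its centre
$Z[[\hbar]]$.

{\rm (2)} Let $\fg$ be of type $A_\ell$, with $\ell\ge3$, or with $\ell=2$
and $\dim R\le2$. Then the action of $\cE$ on $A$ lifts to an action $\rho$
of $\cE_\hbar$ by derivations on a quantization $A_\hbar$ of $(A,\tau)$. For
every $r$, the map $\rho$ makes $\cE_\hbar/\hbar^r\cE_\hbar$ a central
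extension of the largest perfect subalgebra of $\ad K_r$.
\end{theorem}

\begin{proof}
(1) We have $H^2(\cE,\cL)=0$ by Theorem \ref{H2} and Lemma \ref{rank2}. So
the projection $\cE\to\cL$ lifts, order by order, to a surjective
homomorphism $\cE_\hbar\to\cL[[\hbar]]$. The $\hbar$-adic filtration of the
kernel has trivial quotients, so the kernel is central. The universal
property now gives a map $\hL\to\cE_\hbar$ over $\cL$. Its extension to
$\hL[[\hbar]]$ is surjective because it is so modulo $\hbar$, and its kernel
lies in $Z[[\hbar]]$.

(2) Let $K=\cL\oplus C^-$ be the space of skew elements of $A$, and let $\cD$
be the Lie algebra of $k$-derivations of $A$ that commute with $\tau$. There
is an exact sequence of $\cL$-modules
$$
0\to\cL\overset{\ad}\longrightarrow\cD\to\Der_k(R)\to0,
$$
in which $x\cdot D=-\ad(Dx)$ for $D\in\cD$, and the last module is trivial.

Let $\mu$ be the bracket of $\cE_\hbar$. Suppose that we have a product $*$
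on $A[[\hbar]]$, compatible with $\tau$, and a $k[[\hbar]]$-linear map
$\iota:\cE[[\hbar]]\to K[[\hbar]]$ lifting $\cE\to\cL$, with the following
properties modulo $\hbar^r$: the product $*$ is associative, and the elements
$$
c(x,y)=[\iota x,\iota y]_*-\iota\mu(x,y)
$$
are central. For $r=1$ there is nothing to construct. We will obtain the same
properties modulo $\hbar^{r+1}$ without changing $*$ or $\ad\iota$ modulo
$\hbar^r$. The limits of $*$ and $\ad\iota$ are then the required $A_\hbar$
and $\rho$.

All calculations are modulo $\hbar^{r+1}$. The associator of $*$ is
$\hbar^r\alpha$ for a Hochschild cocycle $\alpha$. By (\ref{HH}) and
averaging over $\tau$, we can change $*$ in order $r$ so that
$\alpha(a,b,e)=\gamma(\nabla a\nabla b\nabla e)$ for some
$\gamma\in\Hom_R(\Omega^3,C)$. Let $W$ be the space of elements of
$\hbar K[[\hbar]]$ which are central modulo $\hbar^r$. For $v\in W$ write
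$[v,a]_*=\hbar^rD_v(a)$. Then $D_v\in\cD$, because associators involving $v$
vanish modulo $\hbar^{r+1}$. The map $v\mapsto D_v$ kills $\hbar W$, and
sends $\hbar^ra$ to $\ad a$ for $a\in K$. Thus $\Delta(x,y)=D_{c(x,y)}$ is a
$2$-cochain of $\cE$ with values in $\cD$.

Let $\Alt\alpha$ be the alternating sum of the six permutations of $\alpha$.
By expanding $\cyc[[\iota x,\iota y]_*,\iota w]_*$ in two ways we get
$$
\hbar^r\Alt\alpha(x,y,w)
=\cyc\big([c(x,y),\iota w]_*+c(\mu(x,y),w)\big).
$$
Applying $v\mapsto D_v$ yields
\begin{equation}\label{bianchi}
\delta\Delta=\chi,\quad\text{where }\chi=-\ad\Alt\alpha.
\end{equation}
Note that $\chi$ is a differential cochain of $\cL$ with values in $\cL$. The
image of $\Delta$ in $\Der_k(R)$ is therefore a cocycle, and by Lemma
\ref{kassel} it becomes a coboundary on $\hL$. Choose $\eta:\hL\to\cD$ such
that $\psi=\Delta-\delta\eta$ takes values in $\cL$. Then $\delta\psi=\chi$.

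We claim that $\gamma=0$. This is clear if $\dim R\le2$, so let $\ell\ge3$.
Over $R'$ the algebra $A$ is a product of two matrix algebras, and we compute
in either factor. Replacing $\nabla$ by $1\otimes d$ changes $\chi$ by a
coboundary of $\cL'$, which does not affect the left side of (\ref{test}).
That side is thus a nonzero constant times
$\tr(xywu)\gamma(da\wedge db\wedge dc)$. The choice $x=y=E_{11}-E_{22}$ and
$w=u=E_{33}-E_{44}$ gives $\theta=0$. The choice $x=y=w=u=E_{11}-E_{22}$ then
gives $\gamma=0$.

So $*$ is associative modulo $\hbar^{r+1}$, and $\psi$ is a cocycle. For
$z\in Z_0$ we have $\psi(z,x)=x\cdot\eta(z)$. The image of $\eta(z)$ in
$\Der_k(R)$ is thus $-\theta(z)$, which is zero by Lemma \ref{rank2}. We may
therefore choose $\eta$ to be defined on $\cE$. By the same lemma and Theorem
\ref{H2}, we may even assume that $\Delta=\varphi_\pi+\delta\eta$ for some
$\pi\in\Hom_R(\Omega^2,C^-)$. The Hochschild cocycle $\pi(\nabla a\nabla b)$
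is compatible with $\tau$. Subtracting $\hbar^r$ times this cocycle from $*$
preserves associativity, and subtracts $\varphi_\pi$ from $\Delta$. Now
$\Delta=\delta\eta$. In particular $\eta([x,y])\equiv-\Delta(x,y)$ modulo
$\ad\cL$. Since $\cE$ is perfect, it follows that $\eta(x)=D_{v(x)}$ for some
linear map $v:\cE\to W$. Replacing $\iota$ by $\iota-v$ turns $\Delta$ into
$\Delta-\delta\eta=0$. This completes the induction.

It remains to identify the kernel and the image of $\rho$ on
$\cE_r=\cE_\hbar/\hbar^r\cE_\hbar$. The leading coefficient of an element of
the kernel is central in $\cE$. So the kernel has a filtration with trivial
quotients, and it is central. Let $U\subset K_r$ be the sum of $\iota(\cE_r)$
and the skew elements that are central in $A_\hbar/\hbar^rA_\hbar$. The
$\cE_r$-module $K_r/U$ is filtered by quotients of the trivial module
$K/\cL$, so it is trivial. Thus $\rho(\cE_r)=\ad U$ is a perfect ideal of
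$\ad K_r$. The quotient is nilpotent, because
$[K_r,K_r]\subset U+\hbar K_r$. Hence $\rho(\cE_r)$ contains every perfect
subalgebra.
\end{proof}

For the universal central extension we can say exactly which first order
deformations occur, in every type.

\begin{theorem}\label{uce}
Let $\cL$ be a twisted form of $\fg$ over a smooth $k$-algebra $R$ of pure
dimension $n$. Then
$$
H^2(\hL,\hL)\simeq
\begin{cases}
\Hom_R(\Omega^2\otimes_RQ,R)
 &\text{in type $A_\ell$, $\ell\ge2$, if $n=2$,}\\
\Hom_R(\Omega^2\otimes_R\Omega^2,R)
 &\text{in type $A_1$, if $n=2$,}\\
0&\text{in all other cases.}
\end{cases}
$$
The Lie algebra $\hL$ is formally rigid if and only if this group vanishes.
\end{theorem}

\begin{proof}
Since $H^2(\hL,Z)=0$, the map $H^2(\hL,\hL)\to H^2(\hL,\cL)$ is injective.
Below, $\fm$ is an arbitrary maximal ideal of $R$, so that
$\Omega/\fm\Omega=\fm/\fm^2$. A tensor which vanishes modulo every $\fm$ is
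zero.
\smallskip

{\it Rank at least $2$.} By Lemma \ref{rank2} we must decide which
$\varphi_\pi$ lift to cocycles with values in $\hL$. The obstruction is the
class in $H^3(\hL,Z)$ of
$$
\cyc\kappa\big(\varphi_\pi(x,y),\nabla w\big)
=i_\pi\,q(\nabla x,\nabla y,\nabla w),
$$
where $i_\pi:\Omega^3\otimes_RQ\to\Omega$ is the contraction. If $n\le2$ this
cochain is zero. Let $n\ge3$, and suppose that it equals $\delta\xi$. As it
vanishes when one argument is in $Z$, and $\hL$ is perfect, we have
$\xi(Z,\hL)=0$. So the cochain vanishes on commuting triples of $\cL$. Take
$a,b,c$ from a regular system of parameters at $\fm$, and consider the triple
$au,bu,c^2u$. We obtain an exact form which is congruent to
$$
2c\,i_\pi\big(da\wedge db\wedge dc\otimes q(u,u,u)\big)
$$
modulo $\fm^2\Omega$. The coefficient of $dc\wedge da$ in its exterior
derivative shows that $\pi\big(db\wedge dc\otimes q(u,u,u)\big)\in\fm$. Hence
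$\pi=0$.
\smallskip

{\it Type $A_1$: upper bound.} Let $\widehat\psi$ be a cocycle with values in
$\hL$, and let $\theta$ be attached as in (\ref{theta}) to its projection to
$\cL$. If $\theta=0$, the class of the projection comes from
$H^2(\cL,\cL)=0$. So $\theta$ determines the class of $\widehat\psi$.

The centre $Z$ is spanned by the elements $[ax,y]-[x,ay]=\kappa(x,y)da$. It
follows that a derivation of $\hL$ acts on $Z$ by the Lie derivative along
its symbol. Apply this to the derivation $\widehat\psi(z,\cdot)$. Since
$\widehat\psi$ is alternating,
\begin{equation}\label{skew}
d\big(i_{\theta(\alpha)}d\beta+i_{\theta(\beta)}d\alpha\big)=0
\quad\text{for all }\alpha,\beta\in\Omega.
\end{equation}

By Lemma \ref{localhat} we may use (\ref{jac}) over $R'$. In $\fsl_2$ we have
$2[[x,y],w]=\kappa(y,w)x-\kappa(x,w)y$. Thus (\ref{jac}) says that
$T(a,b,c)=\theta(a\,dc)(b)$ is $-\frac12$ times the Hochschild coboundary of
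the symmetric cochain $f$. In particular $T$ is a Hochschild cocycle, and
$\cyc T=0$. Put
$$
\varrho(a,b;e,c)=\big(\theta(ab\,de)-a\,\theta(b\,de)
-b\,\theta(a\,de)\big)(c).
$$
The cocycle identity for $T$ reads $\varrho(a,b;e,c)=\varrho(e,c;a,b)$. Now
$\varrho$ is symmetric in $a,b$ and is a derivation in $c$. It is therefore a
derivation in all four variables. Its cyclic sum over $a,b,e$ vanishes,
because $\theta$ kills exact forms. So $\varrho$ is a tensor of symmetry type
$(2,2)$. Such tensors vanish for $n\le1$, and for $n=2$ they form the module
$\Hom_R(\Omega^2\otimes_R\Omega^2,R)$.

We show that $\varrho=0$ implies $\theta=0$. If $\varrho=0$, then
$\theta(a\,de)=\Theta(da\wedge de)$ for an $R$-linear map $\Theta$. Let
$t\in\fm$ and $v=\Theta(dt\wedge de)$. Equation (\ref{skew}) for
$\alpha=t^2de$ and $\beta=t\,de$ gives $v(t)\,dt\wedge de\equiv0$ modulo
$\fm$, whence $v(t)\in\fm$. Thus the tensor $T$ is alternating. Since
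$\cyc T=0$, it is zero.

We show next that $\varrho=0$ if $n\ge3$. Let $t\in\fm$ and
$v=\varrho(t,t;e,\cdot)$. From the definition of $\varrho$ we get
$\theta(t^3de)=3tv+3t^2\theta(t\,de)$. Equation (\ref{skew}) for
$\alpha=t^3de$ gives $dt\wedge i_vd\beta\equiv0$ modulo $\fm$ for all
$\beta$. If $v\not\equiv0$, then $dt\not\equiv0$, and the forms $i_vd\beta$
fill up a subspace of $\fm/\fm^2$ of dimension $n-1\ge2$. This is a
contradiction, so $\varrho=0$.
\smallskip

{\it Existence for $n=2$.} Let $\fg$ be of type $A_\ell$. Take
$\pi\in\Hom_R(\Omega^2,C^-)$ if $\ell\ge2$, and $\pi\in\Hom_R(\Omega^2,R)$ if
$\ell=1$. In the latter case extend $\tau$ to $A[[\hbar]]$ by
$\tau(\hbar)=-\hbar$. Since $HH^3(A,A)=0$, there is an associative product
$$
a*b=ab+\hbar\pi(\nabla a\nabla b)+\cdots
$$
for which $\tau$ is an involution. Let $\Lambda=k[\hbar]/(\hbar^{2r})$ and
$B=A[[\hbar]]/(\hbar^{2r})$. Following \cite{KL}, let $\langle B,B\rangle$ be
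the cokernel of the boundary $C^\lambda_2\to C^\lambda_1=\Lambda^2B$ in the
Connes complex of the $\Lambda$-algebra $B$ (see \cite{L}). It is a Lie
algebra, with
$[\langle a,b\rangle,\langle c,e\rangle]=\langle[a,b],[c,e]\rangle$.

The inclusion $C\to A$ induces an isomorphism in cyclic homology \cite{CW}.
Hence $\langle A,A\rangle$ is an extension of $[A,A]$ by
$HC_1(C)=\Omega_{C/k}/dC$. The map
$$
\langle a,b\rangle\mapsto
\big([a,b],\ 2(\ell+1)\,{\rm Trd}(\nabla a\cdot b)\big)
$$
identifies it with the universal central extension of the form $[A,A]$ over
$C$. The fixed algebra of the automorphism
$\langle a,b\rangle\mapsto\langle\tau a,\tau b\rangle$ is then $\hL$.

Moreover $\langle B,B\rangle$ is flat over $\Lambda$. Indeed, $C$ is smooth
of dimension $2$, so $HP_0(A)\to HC_2(A)$ is onto. By Goodwillie's theorem
\cite{G}, periodic cyclic homology over $k$ does not change under nilpotent
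extensions. So every $2$-cycle of the Connes complex of $A$ lifts to a
$2$-cycle for $B$. This says that
${\rm Tor}_1^\Lambda(\langle B,B\rangle,k)=0$. Taking fixed algebras and
letting $r$ grow, we obtain a formal deformation of $\hL$. Its parameter is
$\hbar$ if $\ell\ge2$, and $\hbar^2$ if $\ell=1$.

If $\ell\ge2$, the commutator map $\langle B,B\rangle\to B$ shows that the
first order term projects to $\varphi_\pi$. Let $\ell=1$, and write
$\{a,b\}=\pi(da\wedge db)$ for $a,b\in R$. The element $\langle a,b\rangle$
lifts $8b\,da\in Z$. It acts on $B$ by $\ad[a,b]_*$, whose leading term is
$\hbar^2$ times a derivation with symbol $4\{\{a,b\},\cdot\}$. So
$\theta(b\,da)=\frac12\{\{a,b\},\cdot\}$, and
$$
\varrho(a,b;e,c)=-\tfrac12\big(\{a,c\}\{b,e\}+\{b,c\}\{a,e\}\big).
$$
This is a fixed nonzero multiple of $\pi\otimes\pi$. Since $\Omega^2$ is
invertible, such squares span $\Hom_R(\Omega^2\otimes_R\Omega^2,R)$ over $k$.
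This finishes the computation of $H^2(\hL,\hL)$. We have also produced
nontrivial formal deformations whenever this group is nonzero, while its
vanishing implies formal rigidity as usual.
\end{proof}

\section{Applications to multiloop algebras}\label{smultiloop}

Let $k$ be algebraically closed, and let
$R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$. Given commuting automorphisms
$\sigma_1,\dots,\sigma_n$ of $\fg$ of finite order, the associated multiloop
algebra $\cL$ is a twisted form of $\fg$ over $R$ (see \cite{P}). The ring
$R$ is smooth and its invertible modules are free. By Theorem \ref{H2},
$$
H^2(\cL,\cL)\simeq
\begin{cases}
R^{\,n(n-1)/2}&\text{in type $A_\ell$ with $\ell\ge2$,}\\
0&\text{otherwise.}
\end{cases}
$$
None of the nonzero classes can be integrated: by Theorem \ref{def}, every
multiloop algebra is formally rigid. By Theorem \ref{uce}, the twisted
toroidal algebra $\hL$ is formally rigid unless $\fg$ is of type $A$ and
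$n=2$, in which case $H^2(\hL,\hL)\simeq R$ as a vector space. All of this
applies equally to anisotropic multiloop algebras, and to forms such as the
Margaux algebra of \cite{GP}, which are not multiloop algebras at all.

Consider now an EALA whose centreless core is finitely generated as a module
over its centroid. Its core is a perfect central extension of a multiloop
algebra \cite{ABFP}, so Theorem \ref{cores} applies. If the absolute type is
not $A$, every formal deformation of the core leaves the centreless core
unchanged. In absolute type $A_\ell$ with $\ell\ge3$, every formal
deformation is obtained, up to a central extension, from a quantization of
the underlying associative algebra.

\begin{example}
Let $b$ be a nonzero alternating form on $\Z^n$ with values in $k$, and give
$R[[\hbar]]$ the product $t^u*t^v=e^{\hbar b(u,v)}t^{u+v}$. Let $R_b$ be the
span of the monomials $t^u$ with $b(u,\cdot)\ne0$. For $m\ge2$, the closure
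of the derived Lie algebra of the $m\times m$ matrices over this formal
quantum torus is
$$
(\fsl_m\otimes_kR)[[\hbar]]\oplus\hbar R_b[[\hbar]].
$$
It is a formal deformation of a perfect central extension of
$\fsl_m\otimes_kR$ by $R_b$. Thus noncommutative quantizations do occur in
Theorem \ref{cores}(2) in every nullity $n\ge2$, although
$\fsl_m\otimes_kR$ itself is formally rigid and so, for $n\ge3$, is its
universal central extension.
\end{example}

\begin{remark}
Formal rigidity does not exclude global families whose isomorphism class
jumps at a special fibre. Such families exist already for
$\fg\otimes_kk[t^{\pm1}]$ \cite{FS}. Note also that Theorem \ref{cores}
leaves out type $A_1$, and type $A_2$ when $\dim R\ge3$. In these types the
two sides of (\ref{test}) cannot be separated as they were in its proof. This
reflects the existence of Jordan and of alternative coordinates for root
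graded algebras of small rank \cite{BM}. We have not determined all formal
deformations of the central extensions in these cases.
\end{remark}

\end{document}
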